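# The irregular Hodge filtration on Artin stacks: compactification independence, degeneration and strictness

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Wang proved that the irregular Hodge filtration of a smooth separated Deligne–Mumford stack with a potential does not depend on the choice of a smooth proper Deligne–Mumford compactification. We extend this to Artin stacks and to a much larger class of compactifications. These may be non-separated, have positive-dimensional stabilizers and have toroidal singularities. In place of properness, they need only be projective over a stack with a proper good moduli space. We also prove $E_1$-degeneration on every such compactification, and strictness of pullback along arbitrary morphisms. Weak factorization is not used.

## 1. Introduction

### 1.1. Known results

For a regular function $w$ on a smooth complex variety or stack $\mathscr U$, put
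$$H^k(\mathscr U,w)=\mathbb H^k\bigl(\mathscr U,(\Omega^\bullet,d+dw\wedge)\bigr).$$

For varieties, Yu [Yu] defined the irregular Hodge filtration and proved that it is independent of the good compactification. Chen and Yu [CY] allowed $w$ to extend as a nondegenerate rational function. Esnault, Sabbah and Yu [ESY] proved $E_1$-degeneration. Strictness of pullbacks follows from [SY]; see [FSY, Appendix].

For stacks, the best results I know are due to Wang.

* [W1, Theorem 1.1]: if $\mathscr U$ is a smooth separated Deligne–Mumford (DM) stack, then all smooth proper DM compactifications with normal crossing boundary and nondegenerate $w$ give the same filtration.
* [W2, Theorem 1.2]: if, in addition, the coarse space of $\mathscr U$ is quasi-projective, then $E_1$-degeneration holds on these compactifications.

For $w=0$ and empty boundary, Hodge-to-de Rham degeneration is known for large classes of Artin stacks, by Teleman [Te] and Kubrak–Prikhodko [KP]. A noncommutative version, covering equivariant matrix factorizations, is in [HLP].

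### 1.2. The theorem

All stacks are algebraic and of finite type over $\mathbb C$, with affine diagonal. An *atlas* is a smooth surjection $V\to\mathscr X$ from a quasi-projective scheme. Its Čech nerve $V_\bullet$ consists of quasi-projective schemes. "Simplicial" means semi-simplicial: only face maps are used.

Cohomology of a smooth stack is taken on the lisse-étale site, where $\Omega^a$ is the sheaf $T\mapsto\Gamma(T,\Omega_T^a)$. It is computed on the nerve of any atlas. A morphism is *projective* if it is proper and representable and has a relatively ample line bundle.

**Definition 1.1.** A stack is *semiproper* if it has a projective morphism to a stack with a proper good moduli space.

Proper DM stacks are semiproper. So are $[Y/G]$ and $[Y^{ss}/G]$, where $G$ is reductive and acts linearly on a projective variety $Y$.

**Definition 1.2.** Let $V$ be a quasi-projective scheme, $U\subset V$ an open subset and $w\in\mathcal O(U)$. We call $(V,U,w)$ a *nondegenerate chart* if the following holds étale locally on $V$. There is an étale map to $X_\sigma\times\mathbb A^k_z$, with $X_\sigma$ a normal affine toric variety with torus $T$, such that $U$ is the preimage of $T\times\mathbb A^k$ and
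$$\text{(i) } w\text{ is regular},\qquad\text{or (ii) } w=\chi^{-e},\qquad\text{or (iii) } w=z_1\chi^{-e}.$$
Here $\chi^e$ is a nontrivial character of $T$ that is regular on $X_\sigma$.

For smooth $X_\sigma$ this is the condition of [CY] and [W1].

On a nondegenerate chart, let $D=V\setminus U$ and let $P$ be the polar divisor of $w$, which is Cartier. The sheaf $\Omega^1_V(\log D)$ is locally free, generated by the $d\log\chi^m$ and the $dz_j$. For $c\in\mathbb Q$ put
$$\Omega^a\langle c\rangle=\Omega_V^a(\log D)\otimes\mathcal O_V(\lfloor cP\rfloor).$$
For $\lambda\in\mathbb Q$, *Yu's complex* $F^\lambda$ has differential $d+dw\wedge$. Its term in degree $a$ is $\Omega^a\langle a-\lambda\rangle$ if $a\ge\lambda$, and zero otherwise. For $\alpha\in\mathbb Q\cap[0,1)$, the *Kontsevich sheaves* are
$$\Omega^p_w(\alpha)=\{\omega\in\Omega^p\langle\alpha\rangle: dw\wedge\omega\in\Omega^{p+1}\langle\alpha\rangle\}.$$

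**Definition 1.3.** A *compactification* of $(\mathscr U,w)$ is an open immersion of $\mathscr U$ into a semiproper stack $\mathscr X$ that has an atlas $V$ for which $(V,V\times_{\mathscr X}\mathscr U,w)$ is a nondegenerate chart.

Each $V_n$ is then a nondegenerate chart, because it is smooth over $V$. We put $\mathbb H^k(\mathscr X,F^\lambda)=\mathbb H^k(V_\bullet,F^\lambda)$, and similarly for $\Omega^p_w(\alpha)$. The theorem holds for every such atlas. For a smooth proper DM stack with an étale atlas, these are the groups of [W1].

**Main Theorem.** For every smooth stack $\mathscr U$ with a regular function $w$, the finite-dimensional space $H^k(\mathscr U,w)$ has a decreasing $\mathbb Q$-indexed filtration $F_{\rm irr}$ with the following properties.

**(a) Independence.** For every compactification $\mathscr X$ and all $k$ and $\lambda$, the image of
$$\mathbb H^k(\mathscr X,F^\lambda)\longrightarrow H^k(\mathscr U,w)$$
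is $F^\lambda_{\rm irr}H^k(\mathscr U,w)$.

**(b) Degeneration.** This map is injective. For every $\alpha\in\mathbb Q\cap[0,1)$,
$$H^q(\mathscr X,\Omega^p_w(\alpha))\cong F_{\rm irr}^{p-\alpha}H^{p+q}(\mathscr U,w)\big/F_{\rm irr}^{p+1-\alpha}H^{p+q}(\mathscr U,w).$$
Moreover, for every $(u,v)\in\mathbb C^2$,
$$\dim\mathbb H^k\bigl(\mathscr X,(\Omega_w^\bullet(\alpha),ud+v\,dw\wedge)\bigr)=\dim H^k(\mathscr U,w).$$

**(c) Strictness.** For every morphism $g:\mathscr U'\to\mathscr U$ of smooth stacks, the map $g^*:H^k(\mathscr U,w)\to H^k(\mathscr U',g^*w)$ satisfies $g^*F^\lambda_{\rm irr}=F^\lambda_{\rm irr}\cap\operatorname{im}g^*$.

**(d) Existence.** A compactification exists whenever $\mathscr U$ is locally closed in a semiproper stack. This includes every $[U/H]$ with $H$ a linear algebraic group acting linearly on a smooth quasi-projective variety $U$.

### 1.3. What is new

The main theorem of [W1] is the case of (a) in which $\mathscr X$ is smooth, proper and DM. Part (a) relaxes all three hypotheses, and $\mathscr U$ itself need be neither DM nor separated.

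Part (b) improves [W2] already for DM stacks, since it needs no quasi-projectivity. Part (c) improves [W1, §3.3], which treats dominant morphisms of compactified DM stacks and does not prove strictness. For $w=0$, the filtration $F_{\rm irr}$ is Deligne's Hodge filtration by construction.

The proof in [W1] joins two compactifications by blowups and roots. This is impossible here. Already a point has the compactifications $\operatorname{Spec}\mathbb C$ and $[\mathbb A^1/\mathbb G_m]$, which are not joined in this way.

Instead, we compactify the nerve of an atlas of $\mathscr X$ and show that this does not change the cohomology of $\Omega^p\langle c\rangle$ (Theorem 4.2). Locally over the good moduli space, we arrange that the points added at infinity form a union of Kempf–Ness strata. Logarithmic poles along these strata then give the strict weight inequality required by the quantization theorem.

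### 1.4. Resolution of singularities

An SNC divisor on a smooth stack is a finite union of smooth divisors meeting transversally. We use two forms of Hironaka's theorem.

**(R1)** A reduced quasi-projective scheme with a divisor has a projective log resolution that is an isomorphism over the locus where the pair is already SNC [Ko2, Theorem 10.45].

**(R2)** Let $\mathscr U$ be a smooth dense open substack of a reduced stack $\mathscr W$. There is a projective morphism $\mathscr W'\to\mathscr W$, an isomorphism over $\mathscr U$, with $\mathscr W'$ smooth and $\mathscr W'\setminus\mathscr U$ SNC. This holds because resolution and principalization commute with smooth morphisms [Ko1, Theorems 3.35 and 3.36]. It includes equivariant resolution.

## 2. A comparison principle

A *base* is an affine scheme of finite type or a proper algebraic space $S$, together with a morphism $t:S\to\mathbb P^1$.

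An *$S$-pair* is a smooth quasi-projective scheme $X$ with an SNC divisor $D$ and a morphism $f:X\to S$, such that $w=t\circ f$ does not take the value $\infty$ on the *interior* $U=X\setminus D$. The pair is *proper* if $f$ is proper. Morphisms of pairs are $S$-morphisms that send interior to interior.

A pair is a nondegenerate chart, with $P=w^*\infty$. For a morphism $g:X'\to X$ of pairs we have $g^*\lfloor cP\rfloor\le\lfloor cP'\rfloor$. Hence $\Omega^p\langle c\rangle$ and $F^\lambda$ are functorial. We regard a single pair as a simplicial pair that is empty in positive degrees.

**Lemma 2.1.** Every simplicial $S$-pair $X_\bullet$ has a *completion*, that is, an open immersion into a proper simplicial $S$-pair $\bar X_\bullet$ with the same interior. Given finitely many morphisms from $X_\bullet$ to proper simplicial pairs, the completion can be chosen so that they extend.

*Proof.* Suppose that $\bar X_0,\dots,\bar X_{n-1}$ have been constructed. Choose an immersion $X_n\to\mathbb P^\ell$. Form the product over $S$ of $\mathbb P^\ell_S$, one copy of $\bar X_{n-1}$ for each face map, and the degree $n$ terms of the given targets. Let $\Gamma$ be the closure of $X_n$ in this product. It is proper over $S$.

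If $S$ is affine, then $\Gamma$ is quasi-projective. If $S$ is proper, Chow's lemma [RG, §5.7] replaces $\Gamma$ by a projective scheme without changing $X_n$. Blow up $\Gamma\setminus X_n$ and apply (R1) to obtain $\bar X_n$. The face identities hold because they hold on a dense open subset. ∎

The next proposition is a truncated and twisted form of a theorem of Du Bois [DB]. Step 1 follows his hyperplane argument.

**Proposition 2.2.** Let $X'_\bullet\to X_\bullet$ be a morphism of proper simplicial $S$-pairs. Suppose that
$$C=\operatorname{Cone}(Rf_*\mathbb C_{U_\bullet}\to Rf'_*\mathbb C_{U'_\bullet})$$
lies in $D^{\ge r}(S^{\rm an})$. Then, for all $p$ and $c$,
$$K^p=\operatorname{Cone}\bigl(Rf_*\Omega^p_{X_\bullet}\langle c\rangle\to Rf'_*\Omega^p_{X'_\bullet}\langle c\rangle\bigr)$$
lies in $D^{\ge r-p}(S)$. In particular, $C=0$ implies $K^p=0$.

*Proof.* The complex $K^p$ is bounded below and has coherent cohomology. When $c=0$, the map $t$ plays no role.

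*Step 1: $c=0$ and $S=\mathbb P^\ell$.* By Deligne [De, §8.1],
$$H^q(X_\bullet,\Omega^p(\log D))=\operatorname{gr}_F^pH^{p+q}(U_\bullet,\mathbb C),$$
and $\operatorname{gr}^p_F$ is exact on mixed Hodge structures. The map $H^k(U_\bullet)\to H^k(U'_\bullet)$ is surjective for $k<r$ and injective for $k\le r$. Hence
$$\mathbb H^q(\mathbb P^\ell,K^p)=0\qquad(q<r-p).\tag{2.1}$$

We argue by induction on $\ell$. We claim that $\mathcal H^q(K^p)$ has finite support for $q<r-p$. This is clear for $\ell=0$.

For $\ell>0$, let $i:H\to\mathbb P^\ell$ be a very general hyperplane. By Bertini, its preimage in every $X_n$ and $X'_n$ is a smooth divisor, possibly empty, transverse to all boundary strata. These preimages form a morphism of proper simplicial $H$-pairs. Let $C_H$ and $K^p_H$ be its cones. Transversality and proper base change give $C_H=C|_H$, which lies in $D^{\ge r}$. The conormal sequences
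$$0\to\Omega^{p-1}_{X_H}(\log D)\otimes f^*\mathcal O(-1)\to\Omega^p_X(\log D)|_{X_H}\to\Omega^p_{X_H}(\log D)\to0$$
give a triangle $K_H^{p-1}(-1)\to Li^*K^p\to K_H^p$. By induction, $Li^*K^p\in D^{\ge r-p}$.

So for $q<r-p$, multiplication by the equation of $H$ maps $\mathcal H^q(K^p)(-1)$ onto $\mathcal H^q(K^p)$. The support of this sheaf therefore misses $H$, and the claim follows.

Let $q$ be minimal with $\mathcal H^q(K^p)\neq0$. If $q<r-p$, then $\mathbb H^q(K^p)=H^0(\mathcal H^q(K^p))\ne0$, contradicting (2.1).

*Step 2: $c=0$ and $S$ arbitrary.* The statement is étale local on $S$, so assume that $S$ is closed in $\mathbb A^\ell$. Complete both simplicial pairs, and the morphism between them, over $\mathbb P^\ell$. By properness, nothing changes over $\mathbb A^\ell$. The new cone $C$ is the derived direct image of the old one, so it lies in $D^{\ge r}$. Apply Step 1.

*Step 3: $c$ arbitrary.* We may assume that $S$ is affine and that $t^*\infty$ is cut out by a function $h$. Multiplication by $h$ identifies $\Omega^p\langle c+1\rangle$ with $\Omega^p\langle c\rangle$. So we may assume that $c\in[0,1)$. Let $N$ be a denominator of $c$.

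Let $\tilde U_\bullet\to U_\bullet$ be the finite étale cover $y^N=h$. Complete it to $\delta:\tilde X_\bullet\to X_\bullet$, and do the same compatibly for $X'_\bullet$. The cyclic cover formula [EV, Lemma 3.22] says that, in each simplicial degree,
$$\bigoplus_{j=0}^{N-1}\Omega^p_X\langle j/N\rangle\longrightarrow R\delta_*\Omega^p_{\tilde X}(\log\tilde D),\qquad(\omega_j)\mapsto\sum_j y^j\delta^*\omega_j,$$
is an isomorphism. (In the notation of that lemma, take the line bundle $\mathcal O(D)$ and the divisor $P+ND$.) This map is natural. Hence $K^p$ is a direct summand of the untwisted cone for $\tilde X'_\bullet\to\tilde X_\bullet$.

The topological cone of this last morphism is $R\iota_*(\iota^*C\otimes\mathcal L)$. Here $\iota$ is the inclusion of $\{h\ne0\}$ in $S$, and $\mathcal L$ is the rank $N$ local system of the cover $y^N=h$. This cone lies in $D^{\ge r}$, so Step 2 applies. ∎

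We record a known special case.

**Corollary 2.3.** Let $\pi:X'\to X$ be a proper morphism of pairs that is an isomorphism on interiors. Then $\Omega^p_X\langle c\rangle\to R\pi_*\Omega^p_{X'}\langle c\rangle$ is an isomorphism.

*Proof.* Apply Proposition 2.2 with the affine open subsets of $X$ as bases. ∎

## 3. Resolving a nondegenerate chart

Fix $\alpha\in\mathbb Q\cap[0,1)$ and put $\beta=1-\alpha$. For smooth charts, comparisons of the following kind are in [ESY], [CY] and [W1].

In cases (ii) and (iii) of Definition 1.2, the form $\vartheta=\chi^e\,dw$ equals $-d\log\chi^e$ and $dz_1-z_1\,d\log\chi^e$ respectively. In both cases it is part of a basis $\vartheta,\xi_2,\xi_3,\dots$ of $\Omega^1(\log D)$. Therefore
$$\mathcal E=\Omega^1(\log D)+\mathcal O\,dw$$
is locally free, with basis $dw,\xi_2,\xi_3,\dots$. In case (i), $\mathcal E=\Omega^1(\log D)$. Writing forms in these bases gives
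$$\Omega^p_w(\alpha)=\textstyle\bigwedge^p\mathcal E\otimes\mathcal O(\lfloor-\beta P\rfloor).\tag{3.1}$$

**Lemma 3.1.** On a nondegenerate chart, the inclusion $\Omega_w^{\ge p}(\alpha)\to F^{p-\alpha}$ is a quasi-isomorphism for every $p\in\mathbb Z$.

*Proof.* The quotient $F^{p-\alpha}/F^{p+1-\alpha}$ is the complex
$$\Omega^p\langle\alpha\rangle\xrightarrow{dw}\frac{\Omega^{p+1}\langle\alpha+1\rangle}{\Omega^{p+1}\langle\alpha\rangle}\xrightarrow{dw}\frac{\Omega^{p+2}\langle\alpha+2\rangle}{\Omega^{p+2}\langle\alpha+1\rangle}\to\cdots.\tag{3.2}$$
Its kernel in degree $p$ is $\Omega_w^p(\alpha)$. The Koszul complex of $\vartheta$ is split exact, so it remains exact after tensoring with $\mathcal O(\lfloor\alpha P\rfloor)|_P$. Hence (3.2) is exact in degrees greater than $p$. Conclude by descending induction on $p$. ∎

**Lemma 3.2.** Let $(V,U,w)$ be a nondegenerate chart. Let $\pi:V'\to V$ be projective and an isomorphism over $U$, where $V'$ is a $\mathbb P^1$-pair with interior $U$ and structure map $w$. Then pullback gives an isomorphism
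$$\Omega^p_{V,w}(\alpha)\xrightarrow{\ \sim\ }R\pi_*\Omega^p_{V',w}(\alpha).$$

*Proof.* We have $\pi^*\mathcal E\subset\mathcal E'$ and $\pi^*P\ge P'$. So by (3.1) the pullback map is defined, as in [W1, §3.3].

The assertion is étale local on $V$. It also does not depend on the choice of $V'$. Indeed, any two choices are dominated by a third, and for a morphism between two choices we can apply Corollary 2.3 to the terms of the resolution (3.2). We may therefore take $V'$ to be the pullback of a toric modification of $X_\sigma\times\mathbb A^k$. We will choose it so that $\mathcal E'=\pi^*\mathcal E$. By (3.1) and the projection formula, it then suffices to show
$$R\pi_*\mathcal O(\lfloor-\beta P'\rfloor)=\mathcal O(\lfloor-\beta P\rfloor).\tag{3.3}$$

We use the following fact.

$(*)$ *Let $X'$ be the toric variety of a subdivision of a cone $\tau$, and let $m_0$ be a rational character. Then $\mathcal O_{X'}(\lfloor\operatorname{div}\chi^{m_0}\rfloor)$ has no higher cohomology. Its sections are spanned by the $\chi^m$ with $m+m_0\in\tau^\vee$.*

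To see this, enlarge the character lattice by $m_0$. The sheaf becomes a direct summand of the direct image of the structure sheaf of a finite toric cover. That structure sheaf has no higher cohomology by [CLS, Theorem 9.2.5].

Let $\Sigma$ be a projective regular subdivision of $\sigma$. In cases (i) and (ii), use $X_\Sigma\times\mathbb A^k$. Then $\mathcal E'=\pi^*\mathcal E$, and $(*)$ gives (3.3).

In case (iii) we may drop $z_2,\dots,z_k$. Use the characters $\chi^mw^j$ of the big torus. Since $z_1=\chi^ew$, the cone of $X_\sigma\times\mathbb A^1$ is
$$\{(a,b):a\in\sigma,\ b\ge-e(a)\}.$$
Subdivide it by $\Sigma$ in the variable $a$, and by the hyperplane $b=0$. Then take a projective regular refinement that does not subdivide any regular cone [CLS, Theorem 11.1.9].

On the resulting variety $V'$, the function $w$ is a morphism to $\mathbb P^1$. The open set $V'_+=\{w\ne\infty\}$ is $X_\Sigma\times\mathbb A^1_w$. The open set $V'_-=\{w\neq0\}$ is given by a subdivision of the cone $\{a\in\sigma,\ -e(a)\le b\le0\}$, and its interior is the big torus. On both open sets $\mathcal E'$ is generated by $dw$ and the $d\log\chi^m$. So $\mathcal E'=\pi^*\mathcal E$.

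By $(*)$, the sheaf $\mathcal O(\lfloor-\beta P'\rfloor)$ has no higher cohomology on $V'_+$, on $V'_-$, or on their intersection. Its sections are spanned by the $\chi^mw^j$ with $m\in\sigma^\vee$, subject to:

* $j\ge0$, on $V'_+$;
* $m-(j+\beta)e\in\sigma^\vee$, on $V'_-$;
* no further condition, on $V'_+\cap V'_-$.

If $j\le-1$, the condition on $V'_-$ is automatic, because $\beta\le1$. So the Čech differential is surjective. Its kernel is spanned by the monomials $\chi^{m-je}z_1^j$ with $j\ge0$ and $(m-je)-\beta e\in\sigma^\vee$. These span the sections of $\mathcal O(\lfloor-\beta P\rfloor)$. This proves (3.3). ∎

## 4. Completing the nerve of a semiproper stack

A *stack pair* over a base $S$ is a smooth stack $\mathscr X\to S$ with an SNC divisor, such that $t\neq\infty$ on the complement $\mathscr U$. The nerve $V_\bullet$ of any atlas is then a simplicial $S$-pair.

A *presentation* is an atlas together with a completion $\bar V_\bullet$ of its nerve. It gives restriction maps
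$$\rho:\ I=R\Gamma(\bar V_\bullet,\Omega^p\langle c\rangle)\longrightarrow J=R\Gamma(V_\bullet,\Omega^p\langle c\rangle).$$
We call the stack pair *saturated over $S$* if $\rho$ is a quasi-isomorphism for all $p$ and $c$.

**Lemma 4.1.** Any two presentations are dominated by a third. A morphism of presentations induces quasi-isomorphisms on $I$ and on $J$. In particular, saturation does not depend on the presentation.

*Proof.* For the first statement, take the fibre product of the atlases and apply Lemma 2.1. The complex $J$ computes the cohomology of the lisse-étale sheaf $T\mapsto\Gamma(T,\Omega_T^p\langle c\rangle)$, for any atlas. By cohomological descent, the interior of any nerve computes the derived direct image of $\mathbb C_{\mathscr U}$ on $S^{\rm an}$. So Proposition 2.2 applies to $I$, with $C=0$. ∎

**Theorem 4.2.** Let $\mathscr Y\to S$ be a good moduli space, where $S$ is a proper base. Every stack pair over $S$ with a projective $S$-morphism to $\mathscr Y$ is saturated.

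We first treat quotient stacks. In the next two propositions $S$ is affine and $G=GL_d$. A *$G$-pair* is an $S$-pair $Y$ with an action of $G$ over $S$ that preserves $D$, and with a $G$-linearized ample line bundle. We write $I(Y)$ and $J(Y)$ for the complexes attached to the nerve $G^\bullet\times Y$ of $Y\to[Y/G]$. For equivariant morphisms we choose completions compatibly, using Lemma 2.1.

**Proposition 4.3.** If $Y$ is a proper $G$-pair, then $[Y/G]$ is saturated.

*Proof. Step 1: $G$ acts trivially on $Q^{a,q}=H^q(Y,\Omega^a\langle c\rangle)$.*

Let $\bar G$ be a smooth projective SNC compactification of $G$. Choose a completion $W$ of $G\times Y$ on which the inclusion and the action extend to morphisms $\pi:W\to\bar G\times Y$ and $\mathrm{act}:W\to Y$.

Let $x\in Q^{a,q}$. By Corollary 2.3, $\mathrm{act}^*x=\pi^*x'$ for some $x'\in H^q(\bar G\times Y,\Omega^a\langle c\rangle)$. Hence $g^*x=x'|_{\{g\}\times Y}$ for $g\in G$. By the Künneth formula, this restriction is the projection to $H^0(\bar G,\mathcal O)\otimes Q^{a,q}$ followed by evaluation at $g$. So it does not depend on $g$.

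*Step 2: approximation of $BG$ by Grassmannians.*

Fix $p$ and take $N\ge d+p$. Let $E$ be the variety of surjective linear maps $\mathbb C^N\to\mathbb C^d$, and put $\mathrm{Gr}=E/G$. We claim that $J(Y)\to J(E\times Y)$ is a quasi-isomorphism.

The two nerves are fibre bundles with fibre $Y$, over $B_\bullet=G^\bullet$ and $B_\bullet=G^\bullet\times E$ respectively. Filter $\Omega^p\langle c\rangle$ by the number $i$ of differentials coming from $B_\bullet$. The $q$-th direct image on $B_\bullet$ of the $i$-th graded piece is $\Omega^i_{B_\bullet}\otimes Q^{p-i,q}$. Its face maps involve the action of $G$ on $Q^{p-i,q}$, which is trivial by Step 1. By the Leray spectral sequence, it suffices to show that
$$H^j(BG,\Omega^i)\to H^j(\mathrm{Gr},\Omega^i)$$
is bijective for $i\le p$ and all $j$.

Both sides vanish for $j\ne i$. The Hodge cohomology of $BG$ is the polynomial ring in the Chern classes $c_1,\dots,c_d$ ([Bo], [To]). That of $\mathrm{Gr}$ is its quotient by relations of degree greater than $N-d$. This proves the claim.

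*Step 3: conclusion.* Consider the commutative square
$$\begin{array}{ccc}I(Y)&\xrightarrow{\ \rho\ }&J(Y)\\ \downarrow&&\downarrow\\ I(E\times Y)&\xrightarrow{\ \rho\ }&J(E\times Y).\end{array}$$
The right arrow is a quasi-isomorphism by Step 2.

The quotient $(E\times Y)/G$ is a scheme projective over $\mathrm{Gr}\times S$, so it is a proper $S$-pair. For its identity atlas, $\rho$ is the identity. By Lemma 4.1, the bottom arrow is a quasi-isomorphism.

The reduced cohomology of $E$ vanishes in degrees at most $2(N-d)$. By Proposition 2.2, the cone of the left arrow lies in $D^{\ge2(N-d)+1-p}$. The same then holds for the cone of the top arrow. Since $N$ can be arbitrarily large, this cone is zero. ∎

**Proposition 4.4.** Let $G$ act on an affine scheme $\operatorname{Spec}A$ of finite type, and let $S=\operatorname{Spec}A^G$. Let $Y$ be a $G$-pair with an equivariant projective $S$-morphism to $\operatorname{Spec}A$. Then $[Y/G]$ is saturated.

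*Proof. Step 1: adding a boundary.*

Choose representations $W,W'$ and equivariant closed immersions $\operatorname{Spec}A\subset W$ and $Y\subset\operatorname{Spec}A\times\mathbb P(W')$. Let $Y^c$ be the closure of $Y$ in
$$S\times\mathbb P(W\oplus\mathbb C)\times\mathbb P(W').$$
Write $[v:v_0]$ for the coordinates on the middle factor. Then $Y=Y^c\cap\{v_0\ne0\}$.

By (R2), there is a projective equivariant morphism $\hat Y\to Y^c$ such that $\hat Y$ is a proper $G$-pair with the same interior as $Y$. Put
$$B=\{v_0=0\}\subset\hat Y,\qquad Y'=\hat Y\setminus B.$$
The set $B$ lies in the boundary divisor $\hat D$ of $\hat Y$.

The morphisms $Y\leftarrow Y'\to\hat Y$ are the identity on interiors, so they induce quasi-isomorphisms on $I$ by Proposition 2.2. The first one is proper, so $J(Y)\simeq J(Y')$ by Corollary 2.3. The stack $[\hat Y/G]$ is saturated by Proposition 4.3. It remains to prove
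$$J(\hat Y)\xrightarrow{\ \sim\ }J(\hat Y\setminus B).\tag{4.1}$$

*Step 2: $J$ as the cohomology of a perfect complex.*

On $\mathscr Z=[\hat Y/G]$ consider the complex in degrees $0$ and $1$
$$\mathbb L=[\Omega^1_{\hat Y}(\log\hat D)\to\mathfrak g^*\otimes\mathcal O],$$
and put $\mathcal F=\bigwedge^p\mathbb L\otimes\mathcal O(\lfloor cP\rfloor)$. We claim that $J(\hat Y)\simeq R\Gamma(\mathscr Z,\mathcal F)$, compatibly with restriction to invariant open subsets. This is the standard descent argument for the cotangent complex.

For a term $V_n$ of the nerve, let $\tilde V_n=V_n\times_{\mathscr Z}\hat Y$, a $G$-torsor over $V_n$. The sheaf $\Omega^1_{V_n}(\log)$ is resolved by the equivariant complex $[\Omega^1_{\tilde V_n}(\log)\to\mathfrak g^*\otimes\mathcal O]$. This complex contains the pullback of $\mathbb L$, with quotient $\Omega^1_{V_n/\mathscr Z}$. Its $p$-th exterior power therefore has a filtration, natural in $n$, with graded pieces $\bigwedge^{p-i}\mathbb L\otimes\Omega^i_{V_n/\mathscr Z}$.

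The total direct image of $\Omega^i_{V_\bullet/\mathscr Z}$ on $\mathscr Z$ is $\mathcal O$ for $i=0$ and zero for $i>0$. Indeed, this can be checked after base change to $V_0$. There the atlas has a section, so its nerve is homotopy equivalent to the constant one. The projection formula now gives the claim.

*Step 3: $B$ is a union of Kempf–Ness strata.*

We recall the facts needed ([Ki, §§12–13], [HL, §2.1]). Fix the standard conjugation-invariant norm on one-parameter subgroups $\gamma$ of $G$. For a linearized line bundle $L$, let $\mu_L(y,\gamma)$ be minus the weight of $\gamma$ on the fibre of $L$ at $\lim_{s\to0}\gamma(s)y$. It is additive in $L$. Put
$$\mu_L(y)=\sup_{\gamma\ne1}\mu_L(y,\gamma)/|\gamma|.$$

If $L$ is ample, then $\{\mu_L>0\}$ is a finite disjoint union of smooth strata $\Theta$, and $\mu_L$ is constant on each. The strata can be listed in order of nonincreasing $\mu_L$ so that each is closed in the complement of the earlier ones. Each has the form
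$$\Theta\cong G\times^{P_\gamma}Z^+.\tag{4.2}$$
Here $\gamma$ is a one-parameter subgroup, $Z$ is open in its fixed locus, $Z^+$ is the set of points whose limit lies in $Z$, and $P_\gamma$ is the parabolic subgroup with Lie algebra $\mathfrak g^{\ge0}$.

Let $L_1$ be a linearized ample bundle on $\hat Y$. There is a constant $C>0$ with $|\mu_{L_1}(y,\gamma)|\le C|\gamma|$ for all $y$ and $\gamma$. Let $L_0$ be the pullback of $\mathcal O(1)$ from $\mathbb P(W\oplus\mathbb C)$.

If $y\notin B$, the invariant section $v_0$ does not vanish at $y$. So $\mu_{L_0}(y,\gamma)\le0$ for all $\gamma$.

Let $\phi$ be an invariant homogeneous polynomial of degree $m>0$ on $W$, with image $\phi_S\in A^G$. The identity $\phi(v)=\phi_S\,v_0^m$ holds on $Y$, and hence on $Y^c$. So for $y\in B$ the vector $v$ lies in the null cone. By the Hilbert–Mumford criterion, $\mu_{L_0}(y)\ge\varepsilon$, where $\varepsilon>0$ is a lower bound for the finitely many positive values of $\mu_{\mathcal O(1)}$ on $\mathbb P(W\oplus\mathbb C)$.

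Take the ample bundle $L=L_1\otimes L_0^N$ with $N\varepsilon>2C$. Then $\mu_L\le C$ outside $B$, and $\mu_L>C$ on $B$. Thus $B$ is the union of an initial segment of the list of strata.

*Step 4: weights.*

We use the quantization theorem of Teleman [Te], in the form [HL, Theorem 3.29]:

> Let $\Theta$ be a closed Kempf–Ness stratum of a smooth $G$-variety, and let $\mathcal F$ be an equivariant perfect complex. For $z\in Z$, let $\eta$ be the $\gamma$-weight of the determinant of the conormal space of $\Theta$ at $z$. Suppose that, for every $z\in Z$, all $\gamma$-weights of the cohomology of the derived fibre $\mathcal F|_z$ are less than $\eta$. Then removing $\Theta$ does not change $R\Gamma$ of $\mathcal F$ on the quotient stack.

By Steps 2 and 3, (4.1) follows once we check this condition for each stratum $\Theta\subset B$. Without logarithmic poles, the weights of $\bigwedge^p\mathbb L$ are only known to be at most $\eta$; compare [Te] and [Tor].

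Fix $z\in Z$ and write $T=T_z\hat Y$. For a representation $R$ of $\gamma$, let $s(R)$ be the sum of its positive weights. We have $T_zZ^+=T^{\ge0}$. By (4.2), the map $\mathfrak g^{<0}\to T^{<0}$ is injective, and its cokernel is the normal space of $\Theta$. So $T^*\to\mathfrak g^*$ is surjective in positive weights, and
$$\eta=s(T^*)-s(\mathfrak g^*).$$

Let $D_1,\dots,D_l$ be the components of $\hat D$ through $z$. Each is $G$-stable, since $G$ is connected. Let $a_i$ be the weight of the conormal line of $D_i$ at $z$, and let $e_i$ be the multiplicity of $D_i$ in $P$. We make two observations.

1. *Some $a_i$ is positive.* The smooth germ of $Z^+$ at $z$ lies in $B\subset\hat D$, hence in some $D_i$. The conormal line of that $D_i$ annihilates $T^{\ge0}$, so $a_i>0$.
2. *We have $\sum e_ia_i=0$.* Indeed, $\mathcal O(P)$ is pulled back from $S$, on which $G$ acts trivially.

By the second observation, $\mathcal O(\lfloor cP\rfloor)|_z$ has weight
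$$-\sum\lfloor ce_i\rfloor a_i=\sum\{ce_i\}a_i,$$
where braces denote the fractional part.

Put $\Lambda=\Omega^1(\log\hat D)|_z$. Its weights are those of $T^*$, with each $a_i$ replaced by $0$. The map $T^*\to\mathfrak g^*$ factors through $\Lambda$, so $\Lambda\to\mathfrak g^*$ is also surjective in positive weights. Write $H^0$ and $H^1$ for its kernel and cokernel. Then $H^1$ has no positive weights, and
$$s(H^0)=s(\Lambda)-s(\mathfrak g^*)=\eta-\sum\max(a_i,0).$$

The cohomology of $\bigwedge^p\mathbb L|_z$ is $\bigoplus_j\bigwedge^{p-j}H^0\otimes\operatorname{Sym}^jH^1$, so its weights are at most $s(H^0)$. Hence every weight of the cohomology of $\mathcal F|_z$ is at most
$$\eta+\sum_i\bigl(\{ce_i\}a_i-\max(a_i,0)\bigr).$$
Every summand is nonpositive, and a summand with $a_i>0$ is negative. By the first observation, the bound is less than $\eta$. This proves (4.1). ∎

*Proof of Theorem 4.2.* The map $\rho$ is obtained by applying $R\Gamma(S,-)$ to a morphism of bounded below complexes on $S$ with quasi-coherent cohomology. Presentations, and this morphism, are compatible with base change to affine schemes étale over $S$. So it suffices to prove saturation over the members of an affine étale cover of $S$.

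By Alper–Hall–Rydh [AHR, Theorem 4.12], there is such a cover by schemes $\operatorname{Spec}A^G$ over which $\mathscr Y$ becomes $[\operatorname{Spec}A/G]$, with $G$ reductive. Embed $G$ in $GL_d$, and replace $\operatorname{Spec}A$ by the affine scheme $GL_d\times^G\operatorname{Spec}A$. The stack pair then has the form treated in Proposition 4.4. ∎

## 5. Independence and existence

**Definition of the filtration.** Regard $(\mathscr U,w)$ as a stack pair over $S=\mathbb P^1$ with empty divisor. Choose a presentation $U_\bullet\subset\bar U_\bullet$. We define $F^\lambda_{\rm irr}H^k(\mathscr U,w)$ to be the image of
$$\mathbb H^k(\bar U_\bullet,F^\lambda)\longrightarrow H^k(\mathscr U,w).\tag{5.1}$$
Apply Lemma 4.1 to each term of $F^\lambda$. It shows that (5.1) does not depend on the presentation, up to an isomorphism of the source.

For $\lambda\le0$, the map (5.1) is bijective, because this is so for each $\bar U_n$ ([Yu, §1]; see also [W1, Propositions 3.1 and 3.5]). In particular $H^k(\mathscr U,w)$ is finite-dimensional. For $\lambda>k$, the source of (5.1) is zero.

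*Proof of (d).* Suppose that $\mathscr U$ is locally closed in a semiproper stack $\mathscr X$. Apply (R2) to the closure of the graph of $w$ in $\mathscr X\times\mathbb P^1$. We get a projective morphism $\mathscr X'\to\mathscr X$, where $\mathscr X'$ is a stack pair over $\mathbb P^1$ with interior $\mathscr U$. It is a compactification.

For $[U/H]$, embed $H$ in $GL_d$. The variety $GL_d\times^HU$ has a linearized ample bundle. So $[U/H]$ is locally closed in some $[\mathbb P(W)/GL_d]$, which is semiproper. ∎

**Proposition 5.1.** For every compactification $\mathscr X$, the map $\mathbb H^k(\mathscr X,F^\lambda)\to H^k(\mathscr U,w)$ agrees with (5.1) up to an isomorphism of the source. In particular, (a) holds.

*Proof.* Let $V$ be an atlas as in Definition 1.3. Construct $\mathscr X'\to\mathscr X$ as in the proof of (d), and put $V'=V\times_{\mathscr X}\mathscr X'$. Write $\lambda=p-\alpha$ with $p\in\mathbb Z$ and $0\le\alpha<1$. Lemmas 3.1 and 3.2, applied in each simplicial degree, give quasi-isomorphisms
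$$R\Gamma(V_\bullet,F^\lambda)\leftarrow R\Gamma(V_\bullet,\Omega_w^{\ge p}(\alpha))\to R\Gamma(V'_\bullet,\Omega_w^{\ge p}(\alpha))\to R\Gamma(V'_\bullet,F^\lambda).$$

Choose a projective morphism $\mathscr X\to\mathscr Y$, where $\mathscr Y$ has a proper good moduli space $S_0$. Then $\mathscr X'$ is projective over $\mathscr Y\times\mathbb P^1$, whose good moduli space is $S=S_0\times\mathbb P^1$. Let $t$ be the second projection, and complete $V'_\bullet$ over $S$. Theorem 4.2, applied to each term of $F^\lambda$, shows that
$$R\Gamma(\bar V'_\bullet,F^\lambda)\to R\Gamma(V'_\bullet,F^\lambda)$$
is a quasi-isomorphism.

All these maps commute with restriction to the common interior $U_\bullet$, which is the nerve of an atlas of $\mathscr U$. Since $S$ is proper, $\bar V'_\bullet$ is also a completion of $U_\bullet$ over $\mathbb P^1$. So it may be used in (5.1). ∎

## 6. Degeneration and strictness

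We need two further results from the literature.

For a mixed Hodge module $\mathsf M$ on $\mathbb A^1_t$, let $M$ be the underlying $\mathbb C[t]\langle\partial_t\rangle$-module, and put
$$\Xi(\mathsf M)=M/(\partial_t+1)M.$$
The operator $\partial_t+1$ is injective on $M$ [SY, §2.3], so $\Xi$ is exact.

For a smooth affine variety $U$ with a function $w$, the module underlying $\mathcal H^kw_*\mathbb Q_U^H$ is the $k$-th cohomology of the Gauss–Manin complex
$$\mathcal M(U)=\bigl(\Omega^\bullet(U)[\partial_t],\ d-\partial_t\,dw\wedge\bigr).$$
Setting $\partial_t=-1$ maps this complex to the twisted de Rham complex. It identifies $\Xi(\mathcal H^kw_*\mathbb Q^H_U)$ with $H^k(U,w)$.

**Input A** (Esnault–Sabbah–Yu, Sabbah–Yu). The functor $\Xi$ has a decreasing filtration by exact subfunctors $F^\lambda\Xi$ with the following property. For every proper $\mathbb P^1$-pair $X$ with interior $U$, the map $\mathbb H^k(X,F^\lambda)\to H^k(U,w)$ is injective, with image $F^\lambda\Xi(\mathcal H^kw_*\mathbb Q_U^H)$.

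Injectivity is [ESY, Theorem 1.2.2]. Exactness follows from [SY, Theorem 1.3(2),(3)], applied on $\mathbb P^1$. The image is identified by [SY, Theorem 1.3(4),(5)] together with the comparison with Yu's filtration in [ESY, §1]. See also [FSY, Appendix].

**Input B** (Tubach [Tu1]; see also [Tu2, §1]). The bounded derived categories of mixed Hodge modules and their six operations lift to stable $\infty$-categories, compatibly with the forgetful functor to constructible complexes. In particular, $(U,w)\mapsto w_*\mathbb Q^H_U$ is a functor to a stable $\infty$-category, and it lifts $(U,w)\mapsto Rw_*\mathbb Q_U$.

Now let $g:\mathscr U'\to\mathscr U$ be any morphism of smooth stacks. Choose affine atlases and a lift $U'_0\to U_0$ of $g$. All terms of the two nerves are then affine. Choose completions over $\mathbb P^1$ so that the map of nerves extends.

For a contravariant functor $K$ with values in complexes, let $K(g)$ be the mapping fibre of $K(U_\bullet)\to K(U'_\bullet)$. Filter it by placing $U_n$ in column $n$ and $U'_n$ in column $n+1$. This gives a first quadrant spectral sequence
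$$E_1^{n,k}=H^kK(U_n)\oplus H^kK(U'_{n-1})\ \Longrightarrow\ H^{n+k}K(g).\tag{6.1}$$
We apply this construction to the Gauss–Manin complex $\mathcal M$, to the twisted de Rham complex $\mathrm{dR}$, and to Yu's complex $\mathrm{Yu}^\lambda=R\Gamma(-,F^\lambda)$ on the completions.

**Proposition 6.1.** The map $H^k\mathrm{Yu}^\lambda(g)\to H^k\mathrm{dR}(g)$ is injective for all $k$ and $\lambda$.

*Proof.* By Input B, the construction (6.1) also applies to $w_*\mathbb Q^H$. It gives a spectral sequence $\mathsf E_r$, $r\geq1$, in the abelian category of mixed Hodge modules on $\mathbb A^1$.

The underlying spectral sequence of perverse sheaves is that of $Rw_*\mathbb Q$. The Riemann–Hilbert quasi-isomorphism
$$\mathrm{DR}^{\rm an}\mathcal M(U)\to w_*\Omega^{\bullet}_{U^{\rm an}}\simeq Rw_*\mathbb C$$
is natural at the level of complexes: it is induced by $\varphi(t)\otimes\omega\partial_t^j\mapsto(-1)^j\varphi^{(j)}(w)\,\omega$. Hence the spectral sequence of $\mathbb C[t]\langle\partial_t\rangle$-modules underlying $\mathsf E_r$ is $E_r(\mathcal M)$.

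Setting $\partial_t=-1$ gives maps $\Xi(\mathsf E_r)\to E_r(\mathrm{dR})$ that commute with the differentials. They are isomorphisms for $r=1$. Since $\Xi$ is exact, they are isomorphisms for all $r$.

By Input A, the map $E_r(\mathrm{Yu}^\lambda)\to E_r(\mathrm{dR})$ is, for $r=1$, an isomorphism onto $F^\lambda\Xi(\mathsf E_r)$. Suppose this holds for some $r$. The differential $d_r$ of $\mathsf E_r$ is a morphism of mixed Hodge modules, and the exact functor $F^\lambda\Xi$ commutes with taking its cohomology. So the statement holds for $r+1$.

The map is therefore injective on $E_\infty$. The filtrations on the abutments are finite in each degree, so it is injective on the abutments. ∎

*Proof of (b).* Take $\mathscr U'=\varnothing$ in Proposition 6.1. Then (5.1) is injective, and Proposition 5.1 transfers this to every compactification.

By (3.2), $F^{p-\alpha}/F^{p+1-\alpha}\simeq\Omega_w^p(\alpha)[-p]$. Injectivity breaks the associated long exact sequence into short exact sequences. This gives the formula for $H^q(\mathscr X,\Omega_w^p(\alpha))$. Summing over $p$ gives
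$$\dim H^k(\mathscr U,w)=\sum_{p+q=k}\dim H^q(\mathscr X,\Omega^p_w(\alpha)).$$

It remains to show that the spectral sequence of the stupid filtration on $(\Omega_w^\bullet(\alpha),ud+v\,dw\wedge)$ degenerates at $E_1$ for all $(u,v)$. For $uv\ne0$ this is what we have just proved, applied to the function $(v/u)w$.

Now treat $u$ and $v$ as variables. The $E_1$-terms become the free modules $H^q(\mathscr X,\Omega_w^p(\alpha))[u,v]$. Suppose that $d_1,\dots,d_{r-1}$ vanish. Then $d_r$ is a matrix of polynomials, whose value at each point is the differential $d_r$ for that point. It vanishes where $uv\neq0$, so it is zero. By induction, all differentials vanish at every point. ∎

*Proof of (c).* The map of completed nerves shows that $g^*F_{\rm irr}^\lambda\subset F^\lambda_{\rm irr}$.

Conversely, let $x\in H^k(\mathscr U,w)$, and suppose that $g^*x$ is the image of some $y'\in\mathbb H^k(\bar U'_\bullet,F^\lambda)$. The boundary of $y'$ in $H^{k+1}\mathrm{Yu}^\lambda(g)$ maps to the boundary of $g^*x$ in $H^{k+1}\mathrm{dR}(g)$, which is zero. By Proposition 6.1, the boundary of $y'$ is zero. So $y'=g^*y$ for some $y\in\mathbb H^k(\bar U_\bullet,F^\lambda)$, and therefore $g^*x\in g^*F^\lambda_{\rm irr}$. ∎

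This completes the proof of the Main Theorem.

**Remark 6.2.** Semiproperness cannot be replaced by finite-dimensionality of Hodge cohomology, even when $w=0$ and $\mathscr X=\mathscr U$.

The stack $B\mathbb G_a$ has finite-dimensional Hodge cohomology groups, but degeneration fails for it [KP].

The universal vector extension of an elliptic curve has trivial tangent bundle and $R\Gamma(\mathcal O)=\mathbb C$ [Co]. So its Hodge cohomology is finite-dimensional, and its Hodge-to-de Rham spectral sequence even degenerates. But the stupid filtration gives $\dim F^1H^1=2$, whereas Deligne's filtration gives $\dim F^1H^1=1$. So the conclusion of (a) fails for it.

## References

[AHR] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020).

[Bo] R. Bott, *On the Chern–Weil homomorphism and the continuous cohomology of Lie groups*, Adv. Math. 11 (1973).

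[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, AMS, 2011.

[Co] R. Coleman, *Duality for the de Rham cohomology of an abelian scheme*, Ann. Inst. Fourier 48 (1998).

[CY] K.-C. Chen, J.-D. Yu, *The Künneth formula for the twisted de Rham and Higgs cohomologies*, SIGMA 14 (2018).

[DB] P. Du Bois, *Complexe de de Rham filtré d'une variété singulière*, Bull. Soc. Math. France 109 (1981).

[De] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).

[ESY] H. Esnault, C. Sabbah, J.-D. Yu, *$E_1$-degeneration of the irregular Hodge filtration* (with an appendix by M. Saito), J. reine angew. Math. 729 (2017).

[EV] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

[FSY] J. Fresán, C. Sabbah, J.-D. Yu, *Hodge theory of Kloosterman connections*, Duke Math. J. 171 (2022).

[HL] D. Halpern-Leistner, *The derived category of a GIT quotient*, J. Amer. Math. Soc. 28 (2015).

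[HLP] D. Halpern-Leistner, D. Pomerleano, *Equivariant Hodge theory and noncommutative geometry*, Geom. Topol. 24 (2020).

[Ki] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton, 1984.

[Ko1] J. Kollár, *Lectures on Resolution of Singularities*, Princeton, 2007.

[Ko2] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge, 2013.

[KP] D. Kubrak, A. Prikhodko, *Hodge-to-de Rham degeneration for stacks*, arXiv:1910.12665.

[RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).

[SY] C. Sabbah, J.-D. Yu, *On the irregular Hodge filtration of exponentially twisted mixed Hodge modules*, Forum Math. Sigma 3 (2015).

[Te] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000).

[To] B. Totaro, *Hodge theory of classifying stacks*, Duke Math. J. 167 (2018).

[Tor] S. Torres, *Bott vanishing using GIT and quantization*, arXiv:2003.10617.

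[Tu1] S. Tubach, *On the Nori and Hodge realisations of Voevodsky motives*, arXiv:2309.11999.

[Tu2] S. Tubach, *Mixed Hodge modules on stacks*, arXiv:2407.02256.

[W1] H. Wang, *Compactification independence of the irregular Hodge filtration on Deligne–Mumford stacks*, arXiv:2608.06234.

[W2] H. Wang, *$E_1$-degeneration for irregular Hodge filtrations on Deligne–Mumford stacks*, arXiv:2608.08539.

[Yu] J.-D. Yu, *Irregular Hodge filtration on twisted de Rham cohomology*, Manuscripta Math. 144 (2014).
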